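\documentclass[11pt]{article}
\usepackage[letterpaper,hmargin=2.1cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\RE}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\surv}{\mathrm{surv}}
\newcommand{\dens}{\mathrm{dens}}
\newcommand{\polar}[1]{\mathrm{polar}(#1)}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\etal}{\textit{et al.}}

\begin{document}

\title{A Tight $\log^*$ Threshold for Best Polytope Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
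\maketitle

\begin{abstract}
In the best approximation problem, we are given a convex polytope $K$ in $\RE^d$ and an integer $k$, and we wish to enclose $K$ in a polytope with at most $k$ facets whose Hausdorff distance from $K$ is minimum. We take $d$ to be fixed and $K$ to be a fat polytope bounded by $n$ halfspaces. The algorithms of Clarkson (1993) and of Br\"onnimann and Goodrich (1995) match the optimal distance, but they exceed the budget of $k$ facets by a factor of $O(\log k)$.

We determine how well this problem can be approximated in every dimension $d \ge 5$. First, in any fixed dimension, we give a polynomial-time algorithm that respects the budget exactly and whose error is $O(\log^* k)$ times the optimum. For $d \le 3$ the factor is a constant. Second, we show that for $d \ge 5$ a factor of $\Omega(\log^* n)$ is unavoidable unless $\mathrm{NP} \subseteq \mathrm{DTIME}(N^{O(\log\log N)})$, and that every constant factor is NP-hard. These lower bounds hold even for algorithms that use $O(k)$ facets and run in time polynomial in the reciprocal of the relative error. Third, we determine the trade-off in between: losing a constant factor $h$ in the error reduces the excess in the number of facets to a logarithm iterated $\Theta(h)$ times. The same results hold for approximation by $k$ vertices and for $\eps$-kernels.
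\end{abstract}

\section{Introduction} \label{sec:intro}

Many geometric algorithms begin by replacing a complicated convex polytope with a simple one. Let $K$ be a convex polytope in $\RE^d$, given by $n$ halfspaces. An \emph{outer approximation} of $K$ is a polytope $P \supseteq K$, and its \emph{error} is its Hausdorff distance from $K$. For $k \ge d+1$, let $\eps_k(K)$ denote the least error of an outer approximation with at most $k$ facets. The \emph{best approximation problem} is to find such a polytope. The dimension $d \ge 2$ is a constant throughout. We say that $K$ is \emph{fat} if it is nested between two concentric balls whose radii are within a constant factor of each other. This is the normal form in which approximate convex queries are usually studied.

The worst-case behavior of $\eps_k(K)$ is classical. Dudley~\cite{Dudley} proved that $O(1/\eps^{(d-1)/2})$ facets achieve error $\eps$ on any body of unit diameter, and Bronshteyn and Ivanov~\cite{BrIv} proved the same for vertices. These bounds are tight for a ball, but a given body may need far fewer facets. For this reason one would like to compete with the best approximation of the input itself.

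Mitchell and Suri~\cite{MS} reduced this task to set cover, and so came within a factor of $O(\log n)$ of the least number of facets. Clarkson~\cite{Clarkson} improved the factor to $O(\log k)$. Br\"onnimann and Goodrich~\cite{BG} made this deterministic and obtained a constant in dimension $3$. Later algorithms for sparse convex hulls~\cite{BHR} and regret-minimizing sets~\cite{AKSS} also use $O(k \log k)$ points, although they allow the error to grow by a constant factor. Exact algorithms are known in the plane~\cite{KR}, while finding a minimum-facet polytope nested between two others is NP-hard in $\RE^3$~\cite{DG}. To our knowledge, the factor $O(\log k)$ has not been improved for $d \ge 4$, even with a constant-factor loss in the error.

The question is raised by the approximate polytope membership structure of Arya, da Fonseca, and Mount~\cite{AFM}. Their space-time trade-off assumes a procedure that, within a quadtree cell, finds an $\eps$-approximation with at most $\rho$ times as many facets as the best $(\beta\eps)$-approximation, for constants $\rho$ and $\beta$. They know of no efficient procedure of this kind, and their algorithm settles for $\rho = O(\log\frac{1}{\eps})$.

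\medskip

We show that the right answer is neither a constant nor a logarithm. Let $\lg$ be the base-2 logarithm. Define $\lg^{(0)} k = k$ and $\lg^{(j+1)} k = \max(1, \lceil \lg \lg^{(j)} k\rceil)$, and let $\log^* k$ be the least $j \ge 1$ with $\lg^{(j)} k = 1$. Our first result is an algorithm.

\begin{theorem} \label{thm:ub}
Given a fat convex polytope $K$ in $\RE^d$ and integers $k \ge d+1$ and $1 \le h \le \log^* k$, it is possible to compute in polynomial time an outer approximation with
\[
  \text{Facets: at most } k \cdot \lg^{(h)} k \qquad\qquad \text{Error: } O(h) \cdot \eps_k(K).
\]
In particular, error $O(\log^* k) \cdot \eps_k(K)$ is achieved with at most $k$ facets. If $d \le 3$, error $O(\eps_k(K))$ is achieved with at most $k$ facets. The hidden constants depend only on $d$ and the fatness.
\end{theorem}

If an error bound $\eps$ is given instead of $k$, we can try every $k \le n$. This yields error at most $\eps$ with no more facets than the best approximation of error $\eps/O(\log^* n)$.

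For vertices, fatness is not needed. Recall that a subset $S$ of a point set $X$ is an \emph{$\eps$-kernel} if, in every direction, the width of $S$ is at least $1-\eps$ times the width of $X$~\cite{AHV}.

\begin{theorem} \label{thm:vertices}
Given a finite set $X$ that affinely spans $\RE^d$ and integers $k \ge 1$ and $1 \le h \le \log^* k$, it is possible to compute in polynomial time a set $S \subseteq X$ of at most $k \cdot \lg^{(h)} k$ points such that the Hausdorff distance between $\conv(S)$ and $\conv(X)$ is $O(h)$ times the least achievable by a polytope with at most $k$ vertices. Likewise, if $X$ has an $\eps$-kernel of size $k$, an $O(h\eps)$-kernel of size at most $k \cdot \lg^{(h)} k$ can be computed in polynomial time.
\end{theorem}

Our second result is that these bounds are tight from dimension $5$ on. An \emph{$(h,\rho)$-algorithm} receives a fat polytope $K$, an integer $k$, and a positive number $\eps \ge \eps_k(K)$. It returns an outer approximation with at most $\rho k$ facets and error at most $h\eps$. Its running time may be polynomial in both the input length and $\diam(K)/\eps$.

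\begin{theorem} \label{thm:lb}
For every fixed $d \ge 5$ there are a constant $c > 0$ and an integer $c'$ for which the following hold.
\begin{enumerate}
\item[$(i)$] Unless $\mathrm{P} = \mathrm{NP}$, there is no $(h,\rho)$-algorithm for any constants $h$ and $\rho$.
\item[$(ii)$] Unless $\mathrm{NP} \subseteq \mathrm{DTIME}(N^{O(\log\log N)})$, there is no $(c \log^* n, \rho)$-algorithm for any constant $\rho$, and no $(h, \lg^{(c'h)} n)$-algorithm for any constant integer $h \ge 2$.
\end{enumerate}
\end{theorem}

At the root cell of the quadtree, the procedure assumed in~\cite{AFM} solves this problem, up to the $2d$ facets of the cell. So for $d \ge 5$ that procedure has no general implementation in time polynomial in the input length and $1/\eps$, unless $\mathrm{P} = \mathrm{NP}$. (Their membership bounds were later surpassed by other means~\cite{AFM17}.)

\medskip

The threshold $\log^*$ is familiar from the asymmetric $k$-center problem. The upper bound there is due to Panigrahy and Vishwanathan~\cite{PV} and Archer~\cite{Archer}, and the lower bound to Chuzhoy {\etal}~\cite{CGH}. We borrow the overall plan of both. Neither result gives ours directly. Polytope approximation can be reduced to asymmetric $k$-center, but each step in the resulting metric multiplies the error by a constant, so this gives only the factor $2^{O(\log^* k)}$. In Section~\ref{sec:alg} we use a packing argument in the space of affine functions to make the losses add up instead.

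For the lower bound, the difficulty is that the instances of~\cite{CGH} have no geometric structure. We need many successive set cover instances, where the sets of each are the elements of the previous one, to fit together in a dimension that does not depend on their number. The closest geometric hardness result that we know of is that of Elbassioni, Gajjala, and Ray~\cite{EGR}. Using the Unique Games theorem and the $\eps$-net lower bounds of Pach and Tardos~\cite{PT}, they rule out constant factors for hitting a given list of halfspaces in $\RE^6$ by given points. That is a single covering instance, with no slack in the error.

In Section~\ref{sec:boxes} we build hard instances from nested planar rectangles, starting from rectangles of the kind used in~\cite{PT}. The key step substitutes one instance into the rectangles of another without leaving the plane. In Section~\ref{sec:lb} we turn such an instance into a fat polytope in $\RE^5$ and prove Theorem~\ref{thm:lb}. The building block of the construction requires a longer argument, which is deferred to Section~\ref{sec:basic}.

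\section{Preliminaries} \label{sec:prelim}

Inputs are rational, and polynomial time refers to their bit length. We write $K \oplus r$ for the set of points within Euclidean distance $r$ of $K$, and $w_K(u) = \max_{x \in K} \ang{u,x}$ for the support function of $K$. We write $[t]$ for $\{1,\ldots,t\}$ and $\exp^{(j)}$ for the $j$-fold iterate of $x \mapsto 2^x$. The \emph{density} of a subset of a finite set is the fraction of the set that it contains.

\subsection{Errors and Slacks} \label{sec:slack}

Our algorithm is easiest to describe for vertices. Let $X \subset \RE^d$ be finite and let $K = \conv(X)$. Let $B$ be a polytope, given by its vertices, that has the origin in its interior. For a finite nonempty $S \subseteq K$, define
\[
  \err(S) ~=~ \min \{ \eps \ge 0 : K \subseteq \conv(S) + \eps B \}.
\]
The \emph{slack} of a point $x$ in direction $u \ne 0$ is
\[
  \sigma_u(x) ~=~ \frac{w_K(u) - \ang{u,x}}{w_B(u)}.
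\]
The function $\sigma_u$ is affine, nonnegative on $K$, and zero at some point of $X$.

Consider every $(d-1)$-dimensional subspace spanned by vectors each of which is a difference of two points of $X$ or of two vertices of $B$. Let $U$ contain two opposite normals of each such subspace. The set $U$ can be computed in polynomial time.

\begin{lemma} \label{lem:slack}
Let $S \subseteq K$ be finite and nonempty.
\begin{enumerate}
\item[$(i)$] If $\err(S) \le \eps$, then for each $y \in K$ there are $s_0,\ldots,s_d \in S$ and convex weights $\theta_0,\ldots,\theta_d$ such that $\sum_i \theta_i \sigma_u(s_i) \le \sigma_u(y) + \eps$ for all $u$.
\item[$(ii)$] We have $\err(S) \ge \max_{u \in U} \min_{s \in S} \sigma_u(s)$, with equality if $S \subseteq X$.
\item[$(iii)$] There is $S' \subseteq X$ with $|S'| \le |S|$ and $\err(S') \le (d+1) \err(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
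By Carath\'eodory's theorem, $y = \sum_i \theta_i s_i + \eps b$ for some $b \in B$. Since $\ang{u,b} \le w_B(u)$, this gives~(i).

The inclusion $K \subseteq \conv(S) + \eps B$ holds if and only if $\min_{s \in S} \sigma_u(s) \le \eps$ for every $u \ne 0$. For $\eps > 0$ it suffices to test the facet normals of $\conv(S) + \eps B$. Each facet of this sum is a face of $\conv(S)$ plus a face of $\eps B$. So when $S \subseteq X$, its normal is represented in $U$. This proves~(ii).

For~(iii), write each $s \in S$ as a convex combination of $d+1$ points of $X$, and replace $s$ by the point $x$ of largest weight. Slacks are nonnegative, so $\sigma_u(x) \le (d+1)\sigma_u(s)$ for all $u$. Now apply~(ii).
\end{proof}

\subsection{Polarity} \label{sec:polar}

For $A \subseteq \RE^d$, let $\polar{A} = \{x : \ang{a,x} \le 1 \text{ for all } a \in A\}$. If the origin is interior to $K$, every outer approximation of $K$ with $k$ facets has the form $\polar{S}$ for a set $S \subset \polar{K}$ of $k$ points.

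\begin{lemma} \label{lem:polar}
Let $K$ be nested between the balls of radii $\gamma R$ and $R$ about the origin. Let $S \subset \polar{K}$ be finite and let $P = \polar{S}$. Measure $\err(S)$ with respect to the body $\polar{K}$, taking $B = \polar{K}$ as well. If $P \subseteq K \oplus \delta$, then $\err(S) \le \delta/(\gamma R)$. If $\err(S) \le 1/2$, then $P$ is an outer approximation of $K$ with error at most $2R \cdot \err(S)$.
\end{lemma}

\begin{proof}
Let $0 \le \eps < 1$ and define $\lambda$ by $1+\lambda = 1/(1-\eps)$. Comparing support functions, $\err(S) \le \eps$ is equivalent to $(1-\eps)\,\polar{K} \subseteq \conv(S)$, and hence to $P \subseteq (1+\lambda)K$. Moreover,
\[
  K \oplus \gamma R \lambda ~\subseteq~ (1+\lambda) K ~\subseteq~ K \oplus R\lambda.
\]
Finally, $\eps \le \lambda$ always, and $\lambda \le 2\eps$ when $\eps \le 1/2$.
\end{proof}

\subsection{Hitting Sets} \label{sec:hitting}

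A \emph{hitting set} for a family of sets is a set that meets each of them. We use the following result to obtain a first solution.

\begin{lemma}[Br\"onnimann and Goodrich~\cite{BG}] \label{lem:bg}
There is a constant $c_0$, depending only on $d$, with the following property. Consider a finite set $X \subset \RE^d$ and a family of subsets of $X$ cut off by halfspaces. If the family has a hitting set of size at most $\kappa$, then one of size at most $c_0 \kappa \lg^{(1)} \kappa$ can be computed in polynomial time. For $d \le 3$ the size is at most $c_0 \kappa$.
\end{lemma}

\section{The Algorithm} \label{sec:alg}

In this section we prove Theorems~\ref{thm:ub} and~\ref{thm:vertices}, using the notation of Section~\ref{sec:slack}. The algorithm has two phases. The first commits to some of the output points, so that the rest of the problem can be solved with a small fraction of the remaining budget. The second finds an oversized solution to the rest and repeatedly shrinks it.

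\subsection{Reserving Part of the Budget} \label{sec:reserve}

The next lemma adapts the center-capturing vertices of~\cite{PV,Archer}. The graph in its proof compares points by the ratios of their slacks. It is in essence a proximity graph for the Funk metric of $K + \eps B$, a one-sided form of the Hilbert metric, which is known to be closely tied to convex approximation~\cite{AbM}.

\begin{lemma} \label{lem:reserve}
Let $\eps > 0$, and suppose that some $S^* \subseteq X$ has $|S^*| \le k$ and $\err(S^*) \le \eps$. Given $\eps$ and an integer $r \ge 1$, we can compute in polynomial time a set $Z \subseteq X$ with $|Z| \le k$, for which there exists $T \subseteq X$ with
\[
  |T| ~\le~ \frac{k - |Z|}{r} \qquad\text{and}\qquad \err(Z \cup T) ~\le~ (d+2)^{4r} \eps.
\]
\end{lemma}

\begin{proof}
Form a directed graph on $X$ with an arc $x \to y$ whenever $\sigma_u(x) \le (d+1)(\sigma_u(y) + \eps)$ for all $u \in U$. Let $\dist(x,y)$ be the length of a shortest directed path from $x$ to $y$. Taking the point of largest weight in Lemma~\ref{lem:slack}(i), every $y \in X$ has a \emph{center} $c(y) \in S^*$ with $c(y) \to y$.

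An arc $x \to y$ implies $\sigma_u(x) + \eps \le (d+2)(\sigma_u(y) + \eps)$ for all $u \in U$. Each $\sigma_u$ vanishes somewhere on $X$. So by Lemma~\ref{lem:slack}(ii), it suffices to arrange that $\dist(Z \cup T, y) \le 4r$ for all $y \in X$.

Call $z$ \emph{capturing} if $\dist(z,x) \le 2r$ for every $x$ with $x \to z$. Start with $Z = \emptyset$. While there is a capturing point $z$ with $\dist(Z,z) > 2r+1$, add it to $Z$. Each $z \in Z$ has $\dist(z,c(z)) \le 2r$. The points of $Z$ have distinct centers, because $c(z) = c(z')$ implies $\dist(z,z') \le 2r+1$, and the later of the two would not have been added. Hence $|Z| \le k$, and the set
\[
  T_0 ~=~ \{ s \in S^* : \dist(Z,s) > 2r+1 \}
\]
has at most $k - |Z|$ points.

No $s \in T_0$ is capturing, so there is $x$ with $x \to s$ and $\dist(s,x) > 2r$. Define the \emph{parent} $\pi(s) = c(x)$. Then
\[
  \dist(\pi(s), s) ~\le~ 2 \qquad\text{and}\qquad \dist(s, \pi(s)) ~\ge~ 2r.
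\]
A \emph{chain} is a sequence $s, \pi(s), \ldots, \pi^{r-1}(s)$ lying entirely in $T_0$. Its $r$ points are distinct. Otherwise $\pi^j(s') = s'$ for some $s' \in T_0$ and $1 \le j < r$, which gives $\dist(s',\pi(s')) \le 2(j-1) < 2r$. Take a maximal family of disjoint chains, and let $T$ consist of their last points. Then $|T| \le |T_0|/r$.

Let $y \in X$ and $s = c(y)$. If $s$ does not begin a chain, then $\pi^j(s) \notin T_0$ for some $0 \le j \le r-1$, and so $\dist(Z,y) \le (2r+1) + 2(r-1) + 1 = 4r$. If $s$ begins a chain, this chain meets one in the family. Thus $\pi^j(s) \in T$ for some $j \le 2r-2$, and $\dist(T,y) \le 4r-3$.
\end{proof}

\subsection{Trading Error for a Logarithm} \label{sec:refine}

To shrink a solution $S$, we would like to treat its points as the only elements to be covered. However, a point $y \in S$ generally cannot be replaced by one other point without multiplying the error by a constant. It must be surrounded by several. We show that this requirement is expressed, almost without loss, by a small number of hitting constraints.

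\begin{lemma} \label{lem:refine}
There is a constant $c_1$, depending only on $d$, with the following property. Let $Z \subseteq X$, $\eps > 0$, and an integer $\kappa \ge 1$ be given, and suppose that some $T \subseteq X$ has $|T| \le \kappa$ and $\err(Z \cup T) \le \eps$. Given an integer $r \ge 2$ and $S \subseteq X$ with $|S| \le r\kappa$, we can compute in polynomial time $S' \subseteq X$ with
\[
  |S'| ~\le~ c_1 \kappa \ln r \qquad\text{and}\qquad \err(Z \cup S') ~\le~ \Big(1 + \frac{3}{r}\Big) \big(\err(Z \cup S) + \eps\big).
\]
\end{lemma}

\begin{proof}
For $y \in S$ and $u \in U$, define
\[
  g_{y,u}(x) = \frac{\sigma_u(x)}{\sigma_u(y) + \eps}, \qquad
  N(y) = \{ x \in X : g_{y,u}(x) \le (d+1)r \text{ for all } u \in U \},
\]
and let $A(y,u) = \{ x \in N(y) : g_{y,u}(x) \le 1 + 2/r \}$.

We first show that $Z \cup T$ meets every $A(y,u)$. Lemma~\ref{lem:slack}(i) gives $s_0,\ldots,s_d \in Z \cup T$ with $\sum_i \theta_i g_{y,u}(s_i) \le 1$ for all $u$. The points $s_i$ with $\theta_i \ge 1/((d+1)r)$ therefore lie in $N(y)$. Their total weight is at least $1 - 1/r$. So for each $u$, one of them has $g_{y,u}(s_i) \le 1/(1-1/r) \le 1 + 2/r$.

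Next we discard most of these sets. Fix $y$, and regard the $g_{y,u}$ as functions on $N(y)$ under the maximum norm. They are affine, so they lie in a space of dimension at most $d+1$, and their norms are at most $(d+1)r$. Greedily choose a maximal set $U(y) \subseteq U$ whose functions are at pairwise distance more than $1/r$. By comparing volumes,
\[
  |U(y)| ~\le~ J ~=~ \big(1 + 2(d+1)r^2\big)^{d+1}.
\]
Consider the sets $A(y,u)$, for $y \in S$ and $u \in U(y)$, that do not meet $Z$. There are at most $Jr\kappa$ of them, and $T$ hits them all. Let $S'$ be the hitting set found by the greedy heuristic. Each step hits at least a $1/\kappa$ fraction of the remaining sets, so after $\lceil \kappa \ln (Jr) \rceil$ steps at most $\kappa$ remain. Hence $|S'| \le \kappa(\ln(Jr) + 2) \le c_1 \kappa \ln r$.

To bound the error, let $u \in U$ and choose $y \in Z \cup S$ with $\sigma_u(y) \le \err(Z \cup S)$. If $y \in Z$, there is nothing to prove. Otherwise, choose $u' \in U(y)$ with $g_{y,u'}$ within distance $1/r$ of $g_{y,u}$, and choose $x \in (Z \cup S') \cap A(y,u')$. Then $g_{y,u}(x) \le 1 + 3/r$, that is, $\sigma_u(x) \le (1+3/r)(\sigma_u(y) + \eps)$. Lemma~\ref{lem:slack}(ii) completes the proof.
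\end{proof}

\subsection{Final Upper Bound} \label{sec:final}

Fix an integer $r_0 \ge \max(2,c_0)$ with $c_1(1 + \ln r_0) \le r_0$, and write $\ell_j = \lg^{(j)} k$. Given $\eps$ and $h$, the algorithm proceeds as follows.

\medskip
\noindent ReserveRefine$(X,k,h,\eps)$:
\begin{enumerate}
\setlength{\itemsep}{-0.3ex}
\item[(1)] Compute $Z$ by Lemma~\ref{lem:reserve} with $r = r_0$. Let $\eps' = (d+2)^{4r_0}\eps$ and $\kappa = \lfloor (k - |Z|)/r_0 \rfloor$. If $\kappa = 0$, return $Z$.
\item[(2)] Use Lemma~\ref{lem:bg} to find a hitting set $S_1$ for those sets $\{x \in X : \sigma_u(x) \le \eps'\}$, $u \in U$, that do not meet $Z$.
\item[(3)] For $j = 1,\ldots,h-1$, obtain $S_{j+1}$ from $S_j$ by Lemma~\ref{lem:refine}, with error $\eps'$ and $r = r_0\ell_j$.
\item[(4)] Return $Z \cup S_h$.
\end{enumerate}

\begin{lemma} \label{lem:main-ub}
Given $X$, $B$, $k \ge 1$ and $1 \le h \le \log^* k$, we can compute in polynomial time $S \subseteq X$ with $|S| \le k \lg^{(h)} k$ such that $\err(S)$ is $O(h)$ times the least error of a set of at most $k$ points of $K$. For $d \le 3$ we can achieve $|S| \le k$ and a factor of $O(1)$.
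\end{lemma}

\begin{proof}
Let $\eps$ be the least error of a set of at most $k$ points of $X$. By Lemma~\ref{lem:slack}(iii), it suffices to achieve error $O(h\eps)$. If $\eps = 0$, we return the vertices of $K$. Otherwise, by Lemma~\ref{lem:slack}(ii), $\eps$ is one of the polynomially many values $\sigma_u(x)$. We run the procedure for each of these values, ignore runs that fail or exceed the size bound, and keep the output of least error. It remains to analyze the run with the correct value.

By Lemma~\ref{lem:reserve}, there is $T$ with $|T| \le \kappa$ and $\err(Z \cup T) \le \eps'$. This settles the case $\kappa = 0$. Otherwise, $T$ hits the sets of Step~(2), so $|S_1| \le r_0 \ell_1 \kappa$ and $\err(Z \cup S_1) \le \eps'$. Since $\ln \ell_j \le \ell_{j+1}$ and $\ell_{j+1} \ge 1$, we have $c_1 \ln (r_0 \ell_j) \le r_0 \ell_{j+1}$. By induction, $|S_j| \le r_0 \ell_j \kappa$ for all $j \le h$. The output therefore has at most $|Z| + (k - |Z|)\ell_h \le k\ell_h$ points, and its error is at most
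\[
  h \eps' \prod_{j=1}^{h-1} \Big(1 + \frac{3}{r_0 \ell_j}\Big).
\]
Read backwards, the numbers $\ell_j$ with $j < \log^* k$ are at least $2, 3, 5, 17, \ldots$. Their reciprocals have a bounded sum, so the product is $O(1)$.

For $d \le 3$, Step~(2) gives $|S_1| \le r_0\kappa$, and we return $Z \cup S_1$.
\end{proof}

Theorem~\ref{thm:vertices} follows by choosing $B$. For the Hausdorff distance, take $B = [-1,1]^d$, which changes errors by a factor of at most $\sqrt{d}$. The vertices of a competing polytope may be moved to their nearest points in $K$, which at most doubles its error. For kernels, take $B = K - K$. Then $w_B(u)$ is the width of $X$ in direction $u$, so the least $\eps$ for which $S$ is an $\eps$-kernel lies between $\err(S)$ and $2\,\err(S)$.

To prove Theorem~\ref{thm:ub}, move the origin to the center of a largest axis-parallel cube in $K$, found by linear programming. Then $K$ is nested between balls of radii $\gamma R$ and $R$ about the origin, for a constant $\gamma$. Let $X$ be the set of points polar to the halfspaces of $K$, and apply Lemma~\ref{lem:main-ub} with $B = \conv(X) = \polar{K}$. By Lemma~\ref{lem:polar}, the output satisfies $\err(S) = O(h) \cdot \eps_k(K)/R$. If $\err(S) \le 1/2$, the same lemma shows that $\polar{S}$ has error $O(h) \cdot \eps_k(K)$. Otherwise $R = O(h) \cdot \eps_k(K)$, and we return any simplex of diameter $O(R)$ that contains $K$. The case $d \le 3$ is the same with $O(1)$ in place of $O(h)$.

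\section{Layered Box Systems} \label{sec:boxes}

We now turn to the lower bound. For the rest of the paper, fix a 3-CNF formula $\varphi$ of size $N \ge 2$.

A \emph{box} is an ordered pair of strings. The box $(a,b)$ \emph{contains} the box $(a',b')$ if $a$ is a prefix of $a'$ and $b$ is a prefix of $b'$. If strings are read as the leading digits of two coordinates, boxes are axis-parallel rectangles.

A \emph{basic system} with $L$ levels consists of a list $\cP$ of \emph{points}, with repetitions allowed, and a set $\cR$ of boxes. Each point has the form $(v_1 \cdots v_L,\, u_L \cdots u_1)$. Each box has the form $(v_1 \cdots v_i,\, u_L \cdots u_i)$ for some $i \in [L]$, called its \emph{level}. Observe that $u_i$ and $v_i$ are both specified only at level $i$. The following lemma is proved in Section~\ref{sec:basic}.

\begin{lemma}[Basic Systems] \label{lem:basic}
For every integer $m \ge 2$ there is an integer $M \le 2^{2^{m^{O(1)}}}$ such that, in time $N^{O(M)}$, we can construct a basic system with $L \le M$, $|\cR| \le N^M$, and $mM|\cR| \le |\cP| \le 2mM|\cR|$, which has the following properties.
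\begin{enumerate}
\item[$(i)$] If $\varphi$ is satisfiable, then at most $|\cR|/m$ of the boxes cover all the points.
\item[$(ii)$] If $\varphi$ is unsatisfiable and $\cR' \subseteq \cR$ has density at least $1/m$, then at least $|\cP|/M$ points lie in no box of $\cR \setminus \cR'$.
\end{enumerate}
\end{lemma}

A \emph{layered system} consists of families of boxes $\cB_1,\ldots,\cB_j$. The members of the last family $E = \cB_j$ are called \emph{points}. We write the point $e$ as $(x(e),y(e))$. We require that all the strings $x(e)$ and $y(e)$ have a common length $D$, that no box has a longer string, and that the maps $x$ and $y$ are both injective.

A \emph{support} is a set of boxes such that, for $2 \le i \le j$, every box of $\cB_i$ is contained in a member of the support that belongs to $\cB_{i-1}$. We say that the system has \emph{parameters} $(k,b,m)$, where $k \ge 1$ and $m \ge 2$ are integers, if it has at most $N^m$ boxes, $D \le m$, $b \le |E| \le mk$, and:
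\begin{enumerate}
\item[(Y)] If $\varphi$ is satisfiable, there is a support of size at most $k$.
\item[(N)] If $\varphi$ is unsatisfiable, any set of at most $b$ boxes, taken from any of the $j$ layers, leaves at least $4|E|/m$ points uncovered.
\end{enumerate}

The main result of this section is that we can add a layer while losing only a constant factor in the ratio $b/k$. The role of the parameters follows~\cite{CGH}. What has to be arranged here is that the new layer again consists of boxes.

\begin{lemma} \label{lem:compose}
Given a system with $j$ layers and parameters $(k,b,m)$, let $M$ be as in Lemma~\ref{lem:basic} and let $m' = 8m^2M$. In time $N^{O(m')}$ we can construct a system with $j+1$ layers and parameters $(2k\nu,\, b\nu/2,\, m')$, for some integer $\nu \ge 1$.
\end{lemma}

\begin{proof}
Let $(\cP,\cR)$ be the basic system for $m$. We interleave its digits with the strings of the old points. For $z = (v_1 \cdots v_L, u_L \cdots u_1) \in \cP$ and $\mathbf{e} = (e_1,\ldots,e_L) \in E^L$, create the new point
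\[
  \ang{z,\mathbf{e}} ~=~ \big( v_1\, x(e_1) \cdots v_L\, x(e_L)\, \iota, ~~ u_L\, y(e_L) \cdots u_1\, y(e_1)\, \iota \big),
\]
where $\iota$ is a symbol unique to this point. These points form the new last layer $E'$.

For each box $R = (v_1 \cdots v_i, u_L \cdots u_i) \in \cR$ and each choice of $\mathbf{e}_{-i} = (e_1,\ldots,e_{i-1},e_{i+1},\ldots,e_L)$, create a \emph{copy} of the old system. In this copy, the old box $(a,a')$ becomes
\[
  \big( v_1\, x(e_1) \cdots v_{i-1}\, x(e_{i-1})\, v_i\, a, ~~ u_L\, y(e_L) \cdots u_{i+1}\, y(e_{i+1})\, u_i\, a' \big),
\]
and it keeps its layer. There are $\nu = |\cR| \cdot |E|^{L-1}$ copies, and containment is preserved within each. Because $x$ and $y$ are injective and have fixed length,
\begin{quote}
$(*)$ the image of an old box $A$ in the copy $(R,\mathbf{e}_{-i})$ contains $\ang{z,\mathbf{e}'}$ if and only if $R$ contains $z$, $\mathbf{e}'_{-i} = \mathbf{e}_{-i}$, and $A$ contains $e'_i$.
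\end{quote}
The boxes of layer $j$ are the images of the old points. They correspond to the pairs $(R,\mathbf{e}) \in \cR \times E^L$.

We first check the sizes. The new strings have length $L(D+1) + 1 \le m'$. The number of boxes is at most $N^{mL}(|\cR| + |\cP|) \le N^{mM} \cdot 3mM N^M \le N^{m'}$. Also, $|E'| = \nu |E| \cdot |\cP|/|\cR|$, so
\begin{equation} \label{eq:size}
  mM \nu b ~\le~ |E'| ~\le~ m^2 M \cdot 2k\nu.
\end{equation}

Suppose that $\varphi$ is satisfiable. Take the old support in every copy. Add the boxes $(R,\mathbf{e})$ of layer $j$, where $R$ ranges over the cover of Lemma~\ref{lem:basic}(i) and $\mathbf{e}$ is arbitrary. By $(*)$ this is a support. Its size is at most $k\nu + \nu|E|/m \le 2k\nu$.

Suppose that $\varphi$ is unsatisfiable, and choose at most $b\nu/2$ boxes of the new system. Call $(R,\mathbf{e})$ \emph{free} if, with $i$ the level of $R$, the old point $e_i$ is not covered by the boxes chosen in the copy $(R,\mathbf{e}_{-i})$. At least half of the copies have at most $b$ chosen boxes. By~(N), at least a $2/m$ fraction of all pairs are free. Hence, for at least a $1/m$ fraction of the tuples $\mathbf{e}$, the set $\cR' = \{R : (R,\mathbf{e}) \text{ is free}\}$ has density at least $1/m$.

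For each such $\mathbf{e}$, Lemma~\ref{lem:basic}(ii) gives $|\cP|/M$ points $z$ that lie in no box of $\cR \setminus \cR'$. By $(*)$, no chosen box of any copy contains $\ang{z,\mathbf{e}}$. This accounts for at least $|E'|/(mM)$ new points. The boxes chosen from $E'$ cover only themselves, and by Eq.~\eqref{eq:size} there are at most $|E'|/(2mM)$ of them. At least $|E'|/(2mM) \ge 4|E'|/m'$ points remain uncovered.
\end{proof}

\begin{lemma} \label{lem:layers}
Given integers $j,\rho \ge 2$, we can construct in time $N^{O(m)}$ a system with $j$ layers and parameters $(k,b,m)$, where $b \ge \rho k$ and $j \le m \le \exp^{(O(j))}(\rho)$.
\end{lemma}

\begin{proof}
Let $b_1 = 4^j\rho$. A single layer of $2b_1$ points, with strings of length one, has parameters $(1,b_1,2b_1)$. Here~(Y) holds with the empty support. Apply Lemma~\ref{lem:compose} $j-1$ times. Each application divides $b/k$ by $4$ and replaces $m$ by at most $\exp^{(O(1))}(m)$.
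\end{proof}

\section{Lower Bound} \label{sec:lb}

In this section we convert a layered system into a polytope. Each box yields a facet, and the layer of the box determines the height of this facet. A box can then substitute for any box inside it, at a cost in error that grows with the number of layers between them.

\begin{lemma} \label{lem:gap}
Fix $d \ge 5$. There is an integer $c_2$ with the following property. Given integers $h,\rho \ge 2$, let $\mu = \exp^{(c_2 h)}(\rho)$. In time $N^{\mu}$ we can construct a fat polytope $K \subset \RE^d$ of diameter at most $N^{\mu}$ and an integer $k^*$ such that:
\begin{enumerate}
\item[$(i)$] if $\varphi$ is satisfiable, then $\eps_{k^*}(K) \le 2$;
\item[$(ii)$] if $\varphi$ is unsatisfiable, then every outer approximation of $K$ with error at most $2h$ has more than $\rho k^*$ facets.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:layers}, construct a system with $j = 3h$ layers and $b \ge 3d^2\rho k$. Let $T = |E|$. For each pair $(s,s') \in [T]^2$, make a copy of the system in which $s$ is prepended to all first strings and $s'$ to all second strings. In the union of these copies, the points have only $T^2$ distinct first strings and $T^2$ distinct second strings, of some length $D \le m+1$. If $\varphi$ is satisfiable, the union has a support of size at most $kT^2$. If not, more than $bT^2$ boxes are needed to cover its points.

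Form the trie of the first strings of the points, and the trie of their second strings. Discard every box that has a string outside the corresponding trie. A box containing a surviving box also survives, so both properties above are preserved.

\emph{Intervals.} Let $G = 2j$. In each trie, assign an interval $I(a)$ to every node $a$ as follows. The root receives $[0,1]$. The interval of a node is partitioned into \emph{slots}, one for each child, with lengths proportional to their numbers of leaves. The interval of a child is concentric with its slot and $G$ times shorter. Every interval has length at least $1/w$, where $w = T^2G^D$. Let $c(a)$ be the midpoint of $I(a)$, and define
\[
  g_a(x) ~=~ \bigg( \frac{x - c(a)}{|I(a)|} \bigg)^{2}.
\]
We need two properties of these functions.
\begin{enumerate}
\item[(a)] If $a$ is a prefix of $a'$, then $g_a(x) \le g_{a'}(x) + 1/2$ for all $x$. Indeed, if $a \ne a'$, then $|I(a')| \le |I(a)|/2$ and $|c(a) - c(a')| \le |I(a)|/2$. Thus $\sqrt{g_a} \le (1 + \sqrt{g_{a'}})/2$, and so $g_a \le (1 + g_{a'})/2$.
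\item[(b)] If $a$ is not a prefix of the leaf $a'$, then $g_a(c(a')) \ge j^2$. This is because $c(a')$ lies outside the slot of $a$.
\end{enumerate}

\emph{The polytope.} For each trie, take the convex hull of the points $(x,x^2)$, where $x$ ranges over $0$, $1/2$, $1$, and the midpoints of the leaves. Call these two polygons $\Omega_1$ and $\Omega_2$. Each has at most $T^2+3$ edges. Let $W = 4w^2$ and
\[
  \Omega ~=~ W \cdot \big( \Omega_1 \times \Omega_2 \times [0,1]^{d-5} \big) ~\subset~ \RE^{d-1}.
\]
For a box $A = (a,a')$, let $g_A$ be the affine function on $\RE^{d-1}$ that depends only on the first four coordinates and takes the value $g_a(x) + g_{a'}(y)$ at $W \cdot (x,x^2,y,y^2)$. Its gradient has length at most $\sqrt{10}\,w^2/W < 1$. By checking the vertices of $\Omega$, we see that $g_A \ge 0$ on $\Omega$. By~(a), we also have $g_A \le g_{A'} + 1$ on $\Omega$ whenever $A$ contains $A'$. Define
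\[
  K ~=~ \big\{ (\xi,t) \in \Omega \times [0,W] ~:~ t \ge i - g_A(\xi) \text{ for all } i \in [j] \text{ and } A \in \cB_i \big\}.
\]
Since $j \le W/2$, this polytope lies between $\Omega \times [W/2,W]$ and $\Omega \times [0,W]$. Each $\Omega_i$ contains a fixed triangle and lies in the unit square, so $K$ is fat. Its diameter and construction time are $N^{O(m^2)}$, which is at most $N^{\mu}$ for a suitable $c_2$. Let $k^* = 3dkT^2$.

\emph{Proof of $(i)$.} Let $P$ be defined by the facets of $\Omega \times [0,W]$ and the constraints of the boxes in a support. It has at most $2T^2 + 2d - 2 + kT^2 \le k^*$ facets. Let $(\xi,t) \in P$ and $A \in \cB_i$. If $i = 1$, then $i - g_A(\xi) \le 1 \le t+2$. If $i \ge 2$, some box $A' \in \cB_{i-1}$ of the support contains $A$, and so
\[
  i - g_A(\xi) ~\le~ \big(i - 1 - g_{A'}(\xi)\big) + 2 ~\le~ t+2.
\]
Therefore $(\xi,\min(t+2,W)) \in K$, and $P$ has error at most $2$.

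\emph{Proof of $(ii)$.} Let $P$ be an outer approximation with error at most $2h$. By linear programming duality, each bounding halfspace of $P$ contains the intersection of some $d$ of the defining halfspaces of $K$. Mark these halfspaces.

For a point $e$ of the system, let $x$ and $y$ be the midpoints of its two leaves, and let $\xi_e = W \cdot (x,x^2,y,y^2,0,\ldots,0)$. Then $g_e(\xi_e) = 0$, whereas $t + g_e(\xi) \ge j$ throughout $K$. So $(\xi_e,0)$ is at distance at least $j/\sqrt{2} > 2h$ from $K$. It lies outside $P$, and hence outside some marked halfspace. Since $(\xi_e,0) \in \Omega \times [0,W]$, this halfspace comes from a box $A$, and $g_A(\xi_e) < j$. By~(b), $A$ contains $e$.

Thus the marked boxes cover all the points. It follows that $P$ has more than $bT^2/d \ge \rho k^*$ facets.
\end{proof}

We can now prove Theorem~\ref{thm:lb}. Run an $(h,\rho)$-algorithm on $(K,k^*)$ with $\eps = 2$, stopping it if it exceeds its time bound. In fixed dimension we can test in polynomial time whether its output is an outer approximation with at most $\rho k^*$ facets and error at most $2h$. By Lemma~\ref{lem:gap}, this decides $\varphi$ in time $N^{O(\mu)}$.

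If $h$ and $\rho$ are constants, so is $\mu$, which proves~(i). For~(ii), we may either fix $\rho$ and take $h = \lfloor (\log^* N)/(2c_2) \rfloor$, or fix $h$ and take $\rho = \lg^{(c_2h+3)} N$. In both cases $\mu \le \lg\lg N$ for all large $N$, and so $K$ has $n \le N^{\lg\lg N}$ halfspaces. Consequently $\log^* n \le \log^* N + O(1)$ and $\lg^{(c_2h+4)} n \le \lg^{(c_2h+3)} N$. This gives both claims, with $c = 1/(3c_2)$ and $c' = c_2+2$.

The lower bound carries over to the problems of Theorem~\ref{thm:vertices}. Place the origin at the center of a largest cube in $K$ and pass to $\polar{K}$, which is also fat. For subsets of a fat body of unit diameter, the Hausdorff error, the kernel error, and the error of Lemma~\ref{lem:polar} agree up to constant factors. We may enlarge $W$ by a constant factor so that the errors involved are below $1/2$. Lemma~\ref{lem:polar} then preserves the gap of Lemma~\ref{lem:gap}, up to a constant factor in $h$.

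\section{Proof of the Basic System Lemma} \label{sec:basic}

In this section we prove Lemma~\ref{lem:basic}. We start from a hard hitting set instance with no geometric structure, and label each box with a tuple of its elements. The label of a box of level $i$ is determined by the pair $(u_i,v_i)$, and no box of another level specifies both of these digits. We will show that, for this reason, a cover by boxes can do little better than choosing labels.

\subsection{A Hard Hitting Set Instance} \label{sec:hyper}

We use the following standard consequence of the PCP theorem and parallel repetition~\cite{ALMSS,Raz,Feige}. Given $\ell \ge 1$, in time $N^{O(\ell)}$ one can construct a bipartite graph with sides $A$ and $Z$, in which these sides have degrees $3^\ell$ and $5^\ell$, respectively, together with a map $\pi_{az} : [7^\ell] \to [2^\ell]$ for each edge $az$. An assignment of values from $[7^\ell]$ to $A$ and from $[2^\ell]$ to $Z$ \emph{satisfies} $az$ if $\pi_{az}$ maps the value of $a$ to the value of $z$. If $\varphi$ is satisfiable, some assignment satisfies all edges. If not, none satisfies more than a $2^{-c_3\ell}$ fraction, for an absolute constant $c_3 > 0$.

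The next lemma is a version of the reduction of Lund and Yannakakis~\cite{LY}.

\begin{lemma} \label{lem:hyper}
For each integer $g \ge 2$ there are integers $q$ and $\Lambda$, with $g \le q \le g^{O(1)}$ and $\Lambda \le 2^{g^{O(1)}}$, for which the following holds. In time $\Lambda N^{O(\log g)}$ we can construct a set $V_0$ of size $N^{O(\log g)}$ and a list $\cE$ of at most $\Lambda|V_0|$ subsets of $V_0$, each of size at most $2q$, such that:
\begin{enumerate}
\item[$(i)$] if $\varphi$ is satisfiable, then $\cE$ has a hitting set of density $1/q$;
\item[$(ii)$] if not, every subset of $V_0$ of density at most $g/q$ is disjoint from at least $|\cE|/\Lambda$ members of $\cE$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\ell = O(\log g)$ so that $q = 7^\ell \ge g$ and $16g^2 2^{-c_3\ell} \le 1/4$. Let $V_0 = A \times [q]$ and $\Lambda = 25^\ell \cdot 2^{2^\ell}$. For each $z \in Z$, each ordered pair $(a,a')$ of its neighbors, and each $H \subseteq [2^\ell]$, put into $\cE$ the set
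\[
  \{ (a,x) : \pi_{az}(x) \in H \} ~\cup~ \{ (a',x) : \pi_{a'z}(x) \notin H \}.
\]
Since $|Z| \le |A|$, we have $|\cE| \le \Lambda|V_0|$. An assignment satisfying all edges, viewed as a subset of $V_0$, hits every one of these sets. This proves~(i).

For~(ii), view the given subset as a list of values for each $a \in A$. The average list size is at most $g$. Choose $(z,a,a')$ at random. With probability at least $1/2$, both lists have size at most $4g$. Let $\delta$ be the probability that this happens and the images of the two lists under $\pi_{az}$ and $\pi_{a'z}$ intersect. Assign each $a$ a random value from its list, and assign each $z$ the image of a random value from the list of a random neighbor. (Use any value if a list is empty.) In expectation this satisfies at least a $\delta/(16g^2)$ fraction of the edges, so $\delta \le 1/4$.

Thus the two images are disjoint with probability at least $1/4$. In that event, taking $H$ to be the image of the list of $a'$ yields a member of $\cE$ that is not hit. Such members form at least a $2^{-2^\ell}/4 \ge 1/\Lambda$ fraction of $\cE$.
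\end{proof}

\subsection{Labeling the Boxes} \label{sec:label}

For a prime $p$, let $Y = \FF_p^2$. We call $(u,v) \in Y \times Y$ a \emph{cell} with \emph{row} $u$ and \emph{column} $v$. For $u = (a,s)$ and $v = (a',s')$, its \emph{label} is $aa' + s + s' \in \FF_p$. Every row and every column has exactly $p$ cells of each label. Let $G_w$ be the uniform distribution on the cells labeled $w$.

Call a function $\chi : Y \times Y \to [0,1]$ \emph{separable} if it is a convex combination of products $\alpha(u)\beta(v)$, where $\alpha$ and $\beta$ take values in $[0,1]$. Such functions reveal almost nothing about the label.

\begin{lemma} \label{lem:mixing}
For $0 < \eta < 1$ there is $p_0 = 2^{O(1/\eta^2)}$ such that the following holds for all primes $p \ge p_0$. If $w \in \FF_p$, $\chi$ is separable, and $\psi : [0,1] \to \RE$ is $1$-Lipschitz, then the expectations of $\psi(\chi(u,v))$ under $G_w$ and under the uniform distribution on $Y \times Y$ differ by at most $\eta$.
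\end{lemma}

\begin{proof}
First consider a product set $C \times C'$, where $C$ has density $\alpha$. Let $\alpha_v$ be the fraction of the $p$ cells labeled $w$ in column $v$ whose rows lie in $C$. For two distinct rows, there is at most one column in which both have label $w$. So for uniform $v$ we have $\EE\,\alpha_v = \alpha$ and
\[
  \EE\,\alpha_v^2 ~\le~ \frac{p|C| + |C|^2}{p^4} ~\le~ \frac{1}{p} + \alpha^2.
\]
The probabilities of $C \times C'$ under the two distributions therefore differ by at most $\EE|\alpha_v - \alpha| \le p^{-1/2}$.

By thresholding the factors at independent random values, we can write $\chi(u,v) = \Pr[(u,v) \in C \times C']$ for a random product set. Let $\chi'$ be the average of the indicator functions of $J = \lceil 4/\eta^2 \rceil$ independent samples of this set. For every cell, $\EE|\chi' - \chi| \le 1/(2\sqrt{J})$. Assume without loss of generality that $\psi(0) = 0$, so that $|\psi| \le 1$. For each outcome of the sampling, $Y \times Y$ splits into at most $4^J$ product sets on which $\psi(\chi')$ is constant. The difference in question is thus at most $1/\sqrt{J} + 4^J p^{-1/2}$, which is at most $\eta$ when $p \ge 4 \cdot 16^J/\eta^2$.
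\end{proof}

Given $m$, apply Lemma~\ref{lem:hyper} with $g = 9m^3$, and set
\[
  t = \Big\lfloor \frac{q}{m} \Big\rfloor, \qquad
  \zeta = \frac{(4m)^{-2q}}{4\Lambda}, \qquad
  L = \Big\lceil \frac{2q^2}{\zeta} \Big\rceil, \qquad
  \eta = \frac{\zeta}{8mL}.
\]
Since $q \ge 9m$, we have $t \ge 8q/(9m)$. Let $V = V_0^t$, and let $p$ be the least prime that is at least $\max(p_0, 2|V|)$. Identify $V$ with a subset of $\FF_p$. Fix a set $V_\perp \subset \FF_p \setminus V$ of $|V_0|^{t-1}$ \emph{blank} labels.

The set $\cR$ consists of all boxes $(v_1 \cdots v_i,\, u_L \cdots u_i)$ over the alphabet $Y$ for which the label of $(u_i,v_i)$ lies in $V$. We refer to this as the label of the box, and to $c_i = (v_1,\ldots,v_{i-1},u_{i+1},\ldots,u_L)$ as its \emph{context}. Every combination of level, context, and label in $V$ occurs equally often, and $|\cR| = L\,p^{2L+1}|V|$.

We first describe the points by a probability distribution. A \emph{seed} consists of an index $j \in [t]$, a member $\{x_1,\ldots,x_s\}$ of $\cE$ (listed in a fixed order), and an injection $\tau : [2q] \to [L]$. It determines sets of labels $Q_1,\ldots,Q_L$. For $a \le s$, let $Q_{\tau(a)}$ be the set of tuples in $V$ whose $j$th entry is $x_a$. For every other position $i$, let $Q_i = V_\perp$. All these sets have size $|V_0|^{t-1}$. To generate a \emph{random point}, choose a uniform seed, choose $\omega_i \in Q_i$ uniformly and independently for each $i$, and then draw the cells $(u_i,v_i)$ independently from $G_{\omega_i}$.

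Suppose that $\varphi$ is satisfiable. Take all boxes whose label has at least one entry in the hitting set of Lemma~\ref{lem:hyper}(i). They have density at most $t/q \le 1/m$. They cover every point that can be generated, since for every seed some $x_a$ is in the hitting set. This will give Lemma~\ref{lem:basic}(i).

\subsection{The Unsatisfiable Case} \label{sec:sound}

Now suppose that $\varphi$ is unsatisfiable. We make the cells independent of their labels one level at a time. The method is related to the dense model theorem and its counting lemmas~\cite{GT,CFZ}.

For $0 \le r \le L$, \emph{experiment $r$} chooses the seed and $\omega$ as above. It then draws the cells independently, with $(u_i,v_i)$ uniform in $Y \times Y$ for $i \le r$ and drawn from $G_{\omega_i}$ for $i > r$. A \emph{strategy} $f$ consists of functions $f_i(c,u,v,w) \in [0,1]$, for $i \in [L]$, with $f_i(c,u,v,w) = 1$ whenever $w \notin V$. One should think of $f_i$ as indicating the boxes that are left out of a cover. Define
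\[
  \surv_r(f) ~=~ \EE \prod_{i=1}^{L} f_i(c_i,u_i,v_i,\omega_i),
\]
where the expectation is over experiment $r$. Define $\dens_r(f)$ to be the expectation of $f_i(c,u,v,w)$, where $i \in [L]$, $c \in Y^{L-1}$, and $w \in V$ are uniform, and $(u,v)$ is uniform if $i \le r$ and drawn from $G_w$ otherwise. Finally, let
\[
  \Phi_r ~=~ \min_f \big( \surv_r(f) - \zeta \cdot \dens_r(f) \big).
\]

\begin{lemma} \label{lem:dense}
$\Phi_L \ge -\zeta/(2m)$.
\end{lemma}

\begin{proof}
In experiment $L$ the cells are independent of $\omega$. Fix them, so that each $f_i$ becomes a function of $w$ alone. Let $\bar f$ be the average of $f_1,\ldots,f_L$, and let $\delta$ be the mean of $\bar f$ over $V$. The expectation of $\delta$ over the cells is $\dens_L(f)$. It suffices to show that $\EE \prod_i f_i(\omega_i) \ge \zeta$ whenever $\delta \ge 1/(2m)$, for then this expectation is always at least $\zeta(\delta - 1/(2m))$.

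For a function $F$ on $V$, let $F^j(x)$ be its mean over the tuples whose $j$th entry is $x$. The functions $w \mapsto \bar f^j(w_j) - \delta$, for $j \in [t]$, are the projections of $\bar f - \delta$ onto mutually orthogonal subspaces. Hence
\[
  \sum_{j=1}^t \EE_{x \in V_0} \big( \bar f^j(x) - \delta \big)^2 ~\le~ \mathrm{Var}(\bar f) ~\le~ \frac14.
\]
Call $x$ \emph{bad for $j$} if $\bar f^j(x) < 1/(4m)$. The density of bad elements, averaged over $j$, is at most $4m^2/t$. So for at least half of the indices $j$ it is at most $8m^2/t \le g/q$. For such $j$, Lemma~\ref{lem:hyper}(ii) shows that at least a $1/\Lambda$ fraction of the members of $\cE$ have no bad element.

Given the seed, the expectation of $\prod_i f_i(\omega_i)$ is $\prod_{a \le s} f^j_{\tau(a)}(x_a)$. If the values $\tau(a)$ were independent and uniform, this product would have mean $\prod_{a \le s} \bar f^j(x_a)$. Averaging over $j$ and $\cE$ would then give at least $(4m)^{-2q}/(2\Lambda) = 2\zeta$. Conditioning on $\tau$ being injective changes the average by at most $2q^2/L \le \zeta$.
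\end{proof}

\begin{lemma} \label{lem:hybrid}
For $1 \le r \le L$, we have $\Phi_{r-1} \ge \Phi_r - \eta$.
\end{lemma}

\begin{proof}
Fix $f_i$ for all $i \ne r$. We show that the minima over $f_r$ in experiments $r-1$ and $r$ differ by at most $\eta$.

Given $\omega$, the cells are independent, and the row and the column of each are individually uniform. The context $c_r$ takes one of these two entries from each cell other than the $r$th. So in both experiments, $c_r$ is uniform and independent of $(\omega,u_r,v_r)$.

Let $\chi_{c,w}(u,v)$ be the expectation of $\prod_{i \ne r} f_i$ given $c_r = c$ and $\omega_r = w$, with $(u_r,v_r)$ set to $(u,v)$. The remaining random variables have the same conditional distribution in both experiments, and it does not depend on $(u,v)$. The factors with $i < r$ do not involve $v_r$, and those with $i > r$ do not involve $u_r$. Therefore $\chi_{c,w}$ is the same in both experiments, and it is separable.

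Let $\lambda_w = \Pr[\omega_r = w]$. Up to terms that do not involve $f_r$ and are equal in the two experiments, the objective is
\[
  \sum_{w \in V} \EE_c\, \EE_{u,v} \bigg[ f_r(c,u,v,w) \Big( \lambda_w \chi_{c,w}(u,v) - \frac{\zeta}{L|V|} \Big) \bigg]
  ~+~ \sum_{w \in V_\perp} \lambda_w\, \EE_c\, \EE_{u,v}\, \chi_{c,w}(u,v).
\]
Here $(u,v)$ is drawn from $G_w$ in experiment $r-1$ and is uniform in experiment $r$. Minimize over $f_r$ pointwise. Labels with $\lambda_w = 0$ contribute equally in both experiments. Each other label contributes $\lambda_w\, \EE_c\, \EE_{u,v}\, \psi_w(\chi_{c,w}(u,v))$, where
\[
  \psi_w(z) = \min\Big(0,\, z - \frac{\zeta}{L|V|\lambda_w}\Big) \text{ for } w \in V, \qquad \psi_w(z) = z \text{ for } w \in V_\perp.
\]
These functions are $1$-Lipschitz. By Lemma~\ref{lem:mixing}, the two minima differ by at most $\sum_w \lambda_w \eta = \eta$.
\end{proof}

Let $\cR' \subseteq \cR$ have density at least $1/m$. For $w \in V$, set $f_i(c,u,v,w) = 1$ if the box of level $i$ with context $c$ and cell $(u,v)$ belongs to $\cR'$, and set it to $0$ otherwise. Then $\dens_0(f)$ is the density of $\cR'$, and $\surv_0(f)$ is the probability that a random point lies in no box of $\cR \setminus \cR'$. The last two lemmas give
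\begin{equation} \label{eq:surv}
  \surv_0(f) ~\ge~ \frac{\zeta}{m} + \Phi_0 ~\ge~ \frac{\zeta}{2m} - L\eta.
\end{equation}

\subsection{Reducing the Number of Points} \label{sec:sparse}

The distribution of random points has too large a support, since we need $|\cP|/|\cR|$ to be independent of $N$. We thin it out with expanders, in the manner of Impagliazzo, Nisan, and Wigderson~\cite{INW}.

Fix a seed. A \emph{state} of level $i$ is a pair of strings $(v_1 \cdots v_i,\, u_L \cdots u_i)$ for which the label of $(u_i,v_i)$ lies in $Q_i$. Every row and column has $\Delta = p|V_0|^{t-1}$ cells with labels in $Q_i$, so each level has $p^{2L}\Delta$ states. Join a state of level $i$ to one of level $i+1$ if they agree on $v_1,\ldots,v_i,u_{i+1},\ldots,u_L$. Between consecutive levels this gives a disjoint union of complete bipartite graphs with $\Delta$ vertices on each side. A random point with this seed is the same as a random walk through the levels from a uniform state of level~$1$.

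Replace each complete bipartite graph by a $d_0$-regular bipartite multigraph on the same vertices whose transition matrix is within $\eta$ of the original in operator norm. Powers of explicit expanders provide such graphs in polynomial time, with $d_0 = \eta^{-O(1)}$ (see, e.g.,~\cite{HLW}). Let $\cP$ contain one point for each seed and each walk in the new graph. Every seed has the same number of walks. Every point of $\cP$ could have been generated before, so the cover of Section~\ref{sec:label} proves Lemma~\ref{lem:basic}(i).

For a fixed seed, the probability that a walk avoids $\cR \setminus \cR'$ is $\ang{\mathbf{1}, F_1 A_1 F_2 \cdots A_{L-1} F_L \mathbf{1}}$. Here the $A_i$ are the transition matrices, the $F_i$ are diagonal $0$--$1$ matrices, and $\mathbf{1}$ is the constant vector of unit length. All these matrices have norm at most $1$, so the replacement changes this probability by at most $L\eta$. By Eq.~\eqref{eq:surv}, the fraction of $\cP$ that avoids $\cR \setminus \cR'$ is at least
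\[
  \frac{\zeta}{2m} - 2L\eta ~=~ \frac{\zeta}{4m}.
\]

It remains to choose $M$. There are at most $t\Lambda|V_0|L^{2q}$ seeds, and so
\[
  |\cP| ~\le~ t\Lambda|V_0|L^{2q} \cdot p^{2L+1}|V_0|^{t-1} \cdot d_0^{L-1} ~\le~ t\Lambda L^{2q} d_0^{L} \cdot |\cR|.
\]
The numbers $q$ and $t$ are $m^{O(1)}$, and $\Lambda$, $L$, $1/\zeta$, $1/\eta$, and $d_0$ are at most $2^{m^{O(1)}}$. Also, $p \le N^{O(t \log g + 1/\eta^2)}$. Hence there is $M \le 2^{2^{m^{O(1)}}}$, depending only on $m$, that is at least $L$, $4m/\zeta$, $|\cP|/|\cR|$, and $\log_N |\cR|$. Finally, repeat every point $\lceil mM|\cR|/|\cP| \rceil$ times. This puts $|\cP|$ in the required range and changes no fractions, which completes the proof of Lemma~\ref{lem:basic}.

\section{Concluding Remarks}

We have shown that the best $k$-facet approximation of a fat polytope can be approximated within a factor of $O(\log^* k)$ in any fixed dimension, and that under a standard complexity assumption this is tight for $d \ge 5$. For $d \le 3$ a constant factor is possible. Dimension $4$ remains open. Our construction uses two coordinates for each of two families of nested intervals and a fifth for the layer, and we do not see how to save one.

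The upper bound also leaves some questions. Our running time is a polynomial whose degree depends on $d$, and we have not tried to reduce the constant in the approximation factor. It would be useful to have a near-linear version. For facets, we rely on fatness in order to apply polarity, and we do not know whether the same factor holds for the Hausdorff error of a skinny polytope. Finally, Lemma~\ref{lem:refine} uses the fact that the optimal solution approximates all of $K$. It therefore does not apply directly to approximation within a quadtree cell, as in~\cite{AFM}, or to finding a polytope nested between two arbitrary polytopes.

\end{document}
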